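\documentclass[12pt]{article}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\DTIME}{\mathrm{DTIME}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\low}{low}

\title{The Directed Telephone Broadcast Problem\\ Is Almost Logarithmically Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study minimum time broadcasting in directed graphs. A root holds a message, each informed vertex may call one out-neighbor per round, and all $n$ vertices must be informed as quickly as possible. In 2002, Elkin and Kortsarz gave an $O(\log n)$-approximation and an $\Omega(\sqrt{\log n})$ hardness bound.

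We show that their algorithm is essentially optimal. Unless NP has quasi-polynomial time algorithms, there is no $\log^{1-\epsilon} n$-approximation for any $\epsilon>0$, even on acyclic graphs. Unless NP has subexponential time algorithms, there is no $o(\log n/(\log\log n)^2)$-approximation. The reduction nests Set Cover instances with different gaps in the pattern of a binary indexed tree.

We also consider the minimum-weight Group Steiner Tree problem with degree bounds. We give a deterministic polynomial time algorithm for general undirected graphs that loses polylogarithmic factors in the weight, the degrees and the height. Earlier polylogarithmic guarantees for weight and degrees needed bounded treewidth or quasi-polynomial time.
\end{abstract}

\section{Introduction}

We study how fast one message can be spread through a synchronous network. In the \emph{Telephone Model}, the calls of a round form a matching from vertices that know the message to vertices that do not. In a directed graph, calls follow the direction of the arcs. The \textbf{Minimum Time Telephone Multicast} (MTM) problem asks to inform a given set of $t$ terminals. Its basic special case is the \textbf{Minimum Time Broadcast} (MTB) problem.

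\begin{center}\fbox{\begin{minipage}{0.95\textwidth}
{\bf Input:} An $n$-vertex graph $G(V,E)$, directed or undirected, and a root $r$ that knows a message.

{\bf Required:} A shortest telephone schedule that informs every vertex of $V$.
\end{minipage}}\end{center}

For undirected graphs, Ravi~\cite{Rav94} gave the first polylogarithmic approximation. The ratio for MTM was improved to $O(\log t)$ in \cite{BGNS00} and to $O(\log t/\log\log t)$ in \cite{EK06}. Hathcock, Kortsarz and Ravi~\cite{HKR26} studied the variant $k$-MTM, in which any $k$ of the terminals suffice. They obtained a ratio of $\tilde O(t^{1/3})$ for undirected graphs and an additive $\tilde O(\sqrt k)$ guarantee for directed graphs. Kamali and Seyed-Javadi~\cite{KS26} recently gave an $O(k^\epsilon)$-approximation for directed $k$-MTM, and a polylogarithmic one in quasi-polynomial time.

Directed MTM is $\Omega(\log t)$-hard by a reduction from Set Cover \cite{Fra01,KS26}. That reduction does not apply to broadcast, where the vertices representing unused sets must be informed too. For directed MTB, Elkin and Kortsarz~\cite{EK05} gave an $O(\log n)$-approximation and proved $\Omega(\sqrt{\log n})$ hardness, assuming that NP has no quasi-polynomial time algorithms. These are still the bounds quoted in \cite{HKR26}. Our main result closes the gap between them up to lower order factors.

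\paragraph{Bounded Degree Trees}
A schedule with $\OPT$ rounds defines a tree of degree and height at most $\OPT$, and a converse holds up to a logarithmic factor~\cite{Rav94}. Multicasting is therefore tied to degree bounded network design. We consider the following \textbf{Bounded Degree Group Steiner $k$-Tree} problem.

\begin{center}\fbox{\begin{minipage}{0.95\textwidth}
{\bf Input:} An undirected graph $G(V,E)$ with root $r$, nonnegative integer edge weights $w_e$, degree bounds $d_v\ge1$, a height bound $D\geq 1$, groups $S_1,\dots,S_t\subseteq V$, and a number $k\le t$.

{\bf Required:} A minimum-weight tree rooted at $r$ that meets at least $k$ groups, obeys the degree bounds, and has height at most $D$.
\end{minipage}}\end{center}

The case $k=t$ and $D=n$ is Bounded Degree Group Steiner Tree. Hajiaghayi posed its approximability as an open problem in 2016 (see \cite{GKL22,DKL24}). Without degree bounds, the problem is handled by tree embeddings~\cite{GKR00}, but these do not preserve degrees. Polylogarithmic guarantees for weight and degrees are known in polynomial time for trees~\cite{KN22,GKL22} and for graphs of bounded treewidth~\cite{DKL24}. The latter result is extended to Directed Steiner Tree in \cite{HKR26}, where it is noted that controlling the height as well seems hard. For general graphs, the algorithm of Guo et al.~\cite{GKL22} takes $n^{O(\log n)}$ time.

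\subsection{Our results}

\begin{theorem}\label{thm:hard}
The following hold for Minimum Time Broadcast on directed acyclic graphs.
\begin{enumerate}[(a)]
\item For every fixed $\epsilon>0$, there is no $\log^{1-\epsilon}n$-approximation, even in quasi-polynomial time, unless $\NP\subseteq\DTIME(2^{\polylog n})$.
\item There is no polynomial time $o(\log n/(\log\log n)^2)$-approximation, unless $\NP\subseteq\bigcap_{\gamma>0}\DTIME(2^{n^\gamma})$.
\end{enumerate}
\end{theorem}

Thus, under the assumption in (b), the algorithm of \cite{EK05} is optimal up to a factor of $O((\log\log n)^2)$. We do not determine this last factor. We also leave open whether directed MTM has a polylogarithmic approximation in polynomial time.

Our second result removes the treewidth assumption from the polynomial time guarantee of \cite{DKL24}, at the price of larger polylogarithmic factors. It also controls the height.

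\begin{theorem}\label{thm:gst}
There is a deterministic polynomial time algorithm for Bounded Degree Group Steiner $k$-Tree on general undirected graphs with the following guarantee. On a feasible instance with $k\ge4$ and optimal weight $W^*$, it returns a tree rooted at $r$ that meets at least $k$ groups and has
\begin{itemize}
\item weight $O(\log^3k\,\log\log k)\cdot W^*$,
\item degree $O(\log^2k\,\log\log k\,\log(nk))\cdot d_v$ at every vertex $v$, and
\item height $O(\log k\,\log\log k)\cdot D$.
\end{itemize}
\end{theorem}

\subsection{Technical Overview}

\paragraph{Nesting Set Cover Instances}
Set Cover is encoded by a \emph{hub} with an arc to every set, where each set can quickly inform its elements. The hub calls one set per round, so a small cover informs the elements early. In a broadcast we must also inform the unused sets. We do so through a \emph{slow path} of length $\Lambda$ that leads to all sets. But now every schedule can just wait for this path, so a single instance gives only a constant gap.

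The way out, which goes back to \cite{EK05}, is to nest instances. Every element starts its own copy of the next instance, for $\alpha$ stages. If there is no small cover, then each stage should leave some element waiting for the slow path. The delays then add up to $\alpha\Lambda$.

The size of this graph limits the hardness. A Set Cover instance with gap $g$ needs $2^{\Omega(g)}$ elements, and nesting multiplies the sizes. So $\log n$ is at least of the order of the \emph{sum of the gaps} of the stages. Suppose that each element feeds both the hub and the slow path of the next stage. A good schedule must then pass through all $\alpha$ hubs in $O(\Lambda)$ rounds, so the covers have size $O(\Lambda/\alpha)$. A bad schedule can make $\Lambda$ calls at each hub. Hence every stage needs gap $\Omega(\alpha)$, and we only get $\alpha\approx\sqrt{\log n}$.

\paragraph{Feeding the Hubs from Earlier Stages}
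Our main idea is to feed the hub and the slow path from different stages. The slow path of stage $j$ still starts at an element of stage $j-1$. The hub is fed by an element of stage $j-\low(j)$, where $\low(j)$ is the largest power of two dividing $j$. This is the parent map of the binary indexed tree~\cite{Fen94}.

A good schedule now reaches any element through at most $\log\alpha$ hubs, so the covers may have size $\Lambda/\log\alpha$. In a bad schedule, the relevant hub of stage $j$ has only $\low(j)\Lambda$ rounds before the slow path arrives. So stage $j$ needs gap $\low(j)\log\alpha$. A few stages need a large gap, but the gaps sum to only $O(\alpha\log^2\alpha)$.

\paragraph{Group Steiner Trees in General Graphs}
We use the recursive greedy method \cite{CCC99,CEK06}, with exponential prices on vertices to control the degrees~\cite{AAF97}. Kamali and Seyed-Javadi~\cite{KS26} combine these two tools for directed multicast. Their recursion tries every vertex as the root of each subtree, which takes quasi-polynomial time at logarithmic depth.

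In an undirected graph we do not need to find that root. Any vertex that is cheap to reach from the optimal subtree can replace it, because the one extra path adds at most $2$ to any degree. So we cover the graph by clusters of small diameter and recurse once per cluster. Distances mix the current prices with the number of edges, as in \cite{HHZ21}, and the clusters are recomputed whenever the procedure is called. They overlap so little that the whole recursion has polynomial size.

\section{Preliminaries}

All logarithms are to base $2$ unless written $\ln$.

\paragraph{Schedules and Fans}
When describing a schedule, we allow calls to informed vertices and simultaneous calls to the same vertex. Dropping the redundant calls gives a legal schedule of the same length.

A \emph{fan} from a vertex $u$ to a nonempty vertex set $Y$ consists of a binary out-tree and an arc from $u$ to its root. The out-tree has leaf set $Y$, depth $\lceil\log|Y|\rceil$, and new internal vertices. Once $u$ is informed, one call by $u$ suffices to inform the whole fan within $1+2\lceil\log|Y|\rceil$ rounds. A fan to the empty set is omitted. No other arcs will enter the internal vertices of a fan, so the message can cross it only after $u$ is informed.

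\paragraph{Label Cover}
A Label Cover instance is a bipartite graph $(A,B,F)$ with alphabets $\Sigma_A,\Sigma_B$ and a map $\pi_f:\Sigma_A\to\Sigma_B$ for each edge $f\in F$. A labeling \emph{satisfies} $f=ab$ if $\pi_f$ sends the label of $a$ to the label of $b$. We use the PCP theorem together with parallel repetition.

\begin{theorem}[\cite{ALM98,Raz98}; see \cite{Fei98}]\label{thm:lc}
Given a 3CNF formula $\varphi$ of size $m$ and an integer $u\ge1$, one can construct in time $m^{O(u)}$ a Label Cover instance on a biregular graph, with alphabets of size $2^{O(u)}$, such that the following holds. If $\varphi$ is satisfiable, some labeling satisfies all edges. Otherwise, no labeling satisfies more than a $2^{-u}$ fraction of them.
\end{theorem}

We may assume that the graph is regular. To achieve this, replace each vertex of $A$ by $|B|$ copies, each vertex of $B$ by $|A|$ copies, and each edge by a complete bipartite graph. Picking a random copy of each vertex shows that the best satisfiable fraction does not change. Taking disjoint copies of the instance does not change it either.

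\begin{theorem}[Universal sets \cite{NSS95}]\label{thm:univ}
For integers $s,Q\ge1$, one can compute in time $2^{O(s)}\poly(Q)$ a set $X\subseteq\{0,1\}^Q$ with the following property. For all disjoint $I,J\subseteq[Q]$ with $|I|+|J|\le s$, some $x\in X$ equals $1$ on $I$ and $0$ on $J$.
\end{theorem}

\paragraph{Clusters}
The next two lemmas are used only in Section~\ref{sec:gst}. The first is ball growing~\cite{AP90} with a stopping rule in the style of Seymour~\cite{Sey95}.

\begin{lemma}\label{lem:cover}
Let $n,h\ge2$ and $\rho=\lceil\log h\rceil+1$. Let $H$ be an undirected graph with $n_H\le n$ vertices and nonnegative edge lengths. In polynomial time we can find vertex sets, called \emph{clusters}, such that:
\begin{enumerate}[(i)]
\item $H[K]$ has diameter at most $2\rho$ for every cluster $K$;
\item every connected subgraph of $H$ of diameter at most $1$ lies inside some cluster;
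\item $\sum_K|K|^2\le n^{1/h}n_H^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
While vertices remain, pick one, and let $B_j$ be the ball of radius $j$ around it in the remaining graph. Take the least integer $j\ge0$ with
\begin{equation}\label{eq:stop}
|B_{j+1}|^2\le n^{1/h}\,n_H\,|B_j|.
\end{equation}
Output the cluster $B_{j+1}$ and delete $B_j$.

Write $x_j=\log(n_H/|B_j|)\in[0,\log n]$. If \eqref{eq:stop} fails for $j$, then $2x_{j+1}<x_j-(\log n)/h$. So if it fails for $0,\dots,j$, then $(\log n)/h<x_j\le2^{-j}\log n$, and hence $j<\log h$. Thus every cluster has radius at most $\rho$, proving (i). For (ii), consider the first deleted ball $B_j$ that meets the subgraph. The subgraph is intact at that moment, so it lies in $B_{j+1}$. For (iii), sum \eqref{eq:stop} over the deleted balls, which are disjoint.
\end{proof}

\begin{lemma}\label{lem:split}
Suppose $z\ge2$ marks are placed on the vertices of a tree, possibly several per vertex. There are two edge-disjoint subtrees and a division of the marks between them such that each subtree receives at least $z/3$ marks, all lying on it.
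\end{lemma}
\begin{proof}
View each mark as an extra leaf. Choose an original vertex $v$ at which every branch holds at most $z/2$ marks. If some branch holds at least $z/3$ marks, select it. Otherwise select branches one by one until they hold at least $z/3$ marks, and hence fewer than $2z/3$. The selected branches and the remaining branches, each together with $v$, form the two subtrees.
\end{proof}

\section{The Set Cover Instances}

The reduction needs Set Cover instances with many different gaps and a common cover size. They come from the construction of Lund and Yannakakis~\cite{LY94}. We include the proof because the dependence of the size on the gap is essential here.

\begin{lemma}\label{lem:sc}
Let $\varphi$ be a 3CNF formula of size $m$, and let $\alpha=2^\ell$ with $2\le\alpha\le m$. In time $m^{O(\ell)}$ we can compute an integer $\kappa$ with $m^4\le\kappa\le m^{O(\ell)}$ for which the following holds. For every integer $1\le g\le\alpha^2$, we can construct in time $m^{O(\ell)}2^{O(g)}$ a Set Cover instance $(U,\mathcal S)$ in which every element lies in some set, and:
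\begin{enumerate}[(a)]
\item if $\varphi$ is satisfiable, then $U$ can be covered by $\kappa$ sets;
\item if $\varphi$ is unsatisfiable, then $U$ cannot be covered by $g\kappa$ or fewer sets.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:lc} with $u=4\ell+7$. Make the graph regular, and take $m^4$ disjoint copies of it. Let $(A,B,F)$ be the result and put $\kappa=|A|+|B|$. None of this depends on $g$.

Let $X\subseteq\{0,1\}^{\Sigma_B}$ be given by Theorem~\ref{thm:univ} with $s=16g$. The universe is $U=F\times X$. There is one set for each vertex and each of its labels:
\begin{align*}
S_{a,\sigma}&=\{(f,x): a\in f,\ x_{\pi_f(\sigma)}=0\} &&(a\in A,\ \sigma\in\Sigma_A),\\
S_{b,\tau}&=\{(f,x): b\in f,\ x_\tau=1\} &&(b\in B,\ \tau\in\Sigma_B).
\end{align*}
The time bound is immediate. If $f=ab$ and $\pi_f(\sigma)=\tau$, then $S_{a,\sigma}\cup S_{b,\tau}$ contains $\{f\}\times X$. So every element lies in some set, and a labeling that satisfies all edges gives a cover by $\kappa$ sets.

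Now suppose that at most $g\kappa$ sets cover $U$. Let $L_v$ be the list of labels $\sigma$ for which $S_{v,\sigma}$ is used. At most $\kappa/8$ vertices have $|L_v|>8g$. By regularity, they touch at most $|F|/4$ edges. Let $f=ab$ be any other edge. If $\pi_f(L_a)$ and $L_b$ were disjoint, some $x\in X$ would equal $1$ on $\pi_f(L_a)$ and $0$ on $L_b$, and $(f,x)$ would be uncovered. So the two sets intersect.

Label each vertex by a uniformly random member of its list, or arbitrarily if the list is empty. The expected fraction of satisfied edges is at least
\[
\frac34\cdot\frac1{(8g)^2}>\frac1{128\alpha^4}=2^{-u}.
\]
Hence $\varphi$ is satisfiable.
\end{proof}

\section{Hardness of broadcast in directed graphs}

Fix a 3CNF formula $\varphi$ of sufficiently large size $m$, and a number $\alpha=2^\ell$ with $2\le\alpha\le m$. Let $\kappa$ be as in Lemma~\ref{lem:sc}, and put $\Lambda=\ell\kappa$.

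For each \emph{stage} $j\in\{1,\dots,\alpha\}$, let $\low(j)$ be the largest power of two dividing $j$, and set
\[
j^-=j-\low(j),\qquad g_j=\ell\cdot\low(j).
\]
Note that $g_j\le\alpha^2$. Let $(U_j,\mathcal S_j)$ be the instance of Lemma~\ref{lem:sc} with gap $g_j$.

\begin{definition}
A \emph{word} of length $j$, for $0\le j\le\alpha$, is a sequence in $U_1\times\dots\times U_j$. For a word $x$ of length $j-1$ and an element $e\in U_j$, we write $xe$ for $x$ followed by $e$.
\end{definition}

\begin{definition}\label{def:graph}
The graph $G$ has one vertex for every word, and its root $r$ is the empty word. For every stage $j$ and every word $x$ of length $j-1$, it contains the following \emph{block}:
\begin{enumerate}
\item a \emph{set vertex} $s_{x,S}$ for each $S\in\mathcal S_j$, with a fan from $s_{x,S}$ to $\{xe:e\in S\}$;
\item a \emph{hub} $p_x$, with an arc to every set vertex of the block;
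\item a \emph{slow path} of $\Lambda$ arcs from $x$ through new vertices to a new vertex $z_x$, and a fan from $z_x$ to all set vertices of the block.
\end{enumerate}
The \emph{feeder} of this block is the prefix of $x$ of length $j^-$. Finally, every word $y$ has one \emph{hub fan}, from $y$ to the hubs of all blocks whose feeder is $y$.
\end{definition}

A block of stage $j$ is entered only from words of length less than $j$, and it leads only to words of length $j$. So $G$ is acyclic.

\subsubsection*{Analysis}

\begin{claim}\label{cl:size}
The graph $G$ has $n\le2^{O(\alpha\ell\log m)}$ vertices, and it can be built in time $2^{O(\alpha\ell\log m)}$.
\end{claim}
\begin{proof}
For each $i<\ell$, exactly $\alpha/2^{i+1}$ stages have $\low(j)=2^i$. The only other stage is $j=\alpha$. Hence $\sum_j\low(j)=\alpha(\ell/2+1)$. Since $\ell\le\log m$, Lemma~\ref{lem:sc} gives
\[
\sum_{j=1}^{\alpha}\log|U_j|=\sum_{j=1}^{\alpha}O(\ell\log m+g_j)=O(\alpha\ell\log m+\alpha\ell^2)=O(\alpha\ell\log m).
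\]
So there are $2^{O(\alpha\ell\log m)}$ words, and at most as many blocks. A block of stage $j$ has $O(\Lambda+|\mathcal S_j||U_j|)\le m^{O(\ell)}2^{O(\alpha\ell)}$ vertices. The total size of the hub fans is linear in the number of blocks.
\end{proof}

In particular, $\log n=O(m\log^2m)$, while $\kappa\ge m^4$. So every fan can be traversed in at most $\kappa$ rounds.

\begin{claim}\label{cl:yes}
If $\varphi$ is satisfiable, then $\OPT(G)\le7\Lambda$.
\end{claim}
\begin{proof}
For every $j$, fix a cover of $U_j$ by at most $\kappa$ sets. Each vertex acts as soon as it is informed. A word first calls into its hub fan and then into its slow path, if it has them. A hub of stage $j$ calls the set vertices of the fixed cover of $U_j$. Every other vertex has out-degree at most two and calls all of its out-neighbors.

Let $\beta(j)$ be the number of ones in the binary expansion of $j$. We show by induction that every word of length $j$ is informed by round $3\kappa\beta(j)$. This is clear for the root. Consider a word $xe$ of length $j\ge1$. The feeder of the block of $x$ has length $j^-$, and $\beta(j^-)=\beta(j)-1$. So the feeder is informed by round $3\kappa(\beta(j)-1)$. Within $\kappa$ more rounds the hub $p_x$ is informed. Within another $\kappa$ rounds it has called a set vertex $s_{x,S}$ with $e\in S$. After a third $\kappa$ rounds, the fan of $s_{x,S}$ has informed $xe$.

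Since $\beta(j)\le\ell$ for all $j\le2^\ell$, all words are informed by round $3\Lambda$. All hub fans, including the hubs, are then informed by round $3\Lambda+\kappa$, and all slow paths by round $4\Lambda+1$. The fans of the vertices $z_x$ inform all set vertices in $\kappa$ more rounds. The fans of the set vertices need another $\kappa$ rounds. This accounts for every vertex, and $4\Lambda+1+2\kappa\le7\Lambda$.
\end{proof}

\begin{claim}\label{cl:no}
If $\varphi$ is unsatisfiable, then $\OPT(G)\ge\alpha\Lambda$.
\end{claim}
\begin{proof}
Fix any broadcast schedule. Let $\theta(v)$ be the round in which $v$ is informed, with $\theta(r)=0$. We construct words $x^0,x^1,\dots,x^\alpha$, each extending the previous one by one element, such that
\[
\theta(x^j)\ge j\Lambda .
\]
The case $j=\alpha$ proves the claim. We start with $x^0=r$.

Suppose that $x^0,\dots,x^{j-1}$ have been constructed, and consider the block of $x=x^{j-1}$. Its set vertices can be informed in only two ways.
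\begin{itemize}
\item \emph{Through $z_x$.} The only way into $z_x$ is the slow path, so $\theta(z_x)\ge\theta(x)+\Lambda\ge j\Lambda$. No set vertex is informed in this way by the end of round $j\Lambda$.
\item \emph{By a call from $p_x$.} The only way into $p_x$ is the hub fan of the feeder, which is the word $x^{j^-}$. So $\theta(p_x)\ge j^-\Lambda$. By the end of round $j\Lambda$, the number of calls made by $p_x$ is at most
\[
(j-j^-)\Lambda=\low(j)\cdot\ell\kappa=g_j\kappa .
\]
\end{itemize}
Thus at most $g_j\kappa$ set vertices of the block are informed by the end of round $j\Lambda$. By Lemma~\ref{lem:sc}(b), their sets miss some element $e\in U_j$. The word $xe$ can be informed only through the fan of a vertex $s_{x,S}$ with $e\in S$. Therefore $\theta(xe)>j\Lambda$, and we take $x^j=xe$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By Claims~\ref{cl:yes} and~\ref{cl:no}, an algorithm whose ratio on $G$ is less than $\alpha/7$ decides whether $\varphi$ is satisfiable. It remains to choose $\alpha$.

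For (a), we may assume $\epsilon<1$. Take a power of two $\alpha=\Theta((\log m)^{3/\epsilon})$. By Claim~\ref{cl:size},
\[
\log n=O(\alpha^{1+\epsilon/3}\log\alpha)\le\alpha^{1+\epsilon}
\]
for large $m$. Hence $\log^{1-\epsilon}n\le\alpha^{1-\epsilon^2}<\alpha/7$. The reduction takes time $2^{\polylog m}$, so a quasi-polynomial time $\log^{1-\epsilon}n$-approximation would decide 3SAT in time $2^{\polylog m}$.

For (b), fix any $\gamma\in(0,1)$ and take a power of two $\alpha=\Theta(m^\gamma)$. Then $\log n=O(\alpha\log^2\alpha)$, with a constant depending on $\gamma$. Since $x/\log^2x$ is eventually increasing, it follows that $\log n/(\log\log n)^2=O(\alpha)$. So a ratio of $o(\log n/(\log\log n)^2)$ is less than $\alpha/7$ for large $m$. A polynomial time algorithm with this ratio would decide 3SAT in time $2^{O(m^\gamma\log^2m)}$. As $\gamma$ is arbitrary, this gives $\NP\subseteq\bigcap_{\gamma>0}\DTIME(2^{n^\gamma})$.
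\end{proof}

\section{Bounded Degree Group Steiner Tree}\label{sec:gst}

In this section we prove Theorem~\ref{thm:gst}. Let $T^*$ be an optimal tree, assume $n\ge2$, and set
\[
h=\lceil\log k\rceil\ge2,\qquad \rho=\lceil\log h\rceil+1,\qquad \eta=\frac1{98\rho h^2}.
\]

\paragraph{Preliminaries}
We work with a guess $W>0$ for the optimal weight. A \emph{root path} is a path from $r$ with at most $D$ edges and weight at most $W$. Using the Bellman--Ford algorithm, we remove from the groups every vertex that has no root path. If $W\ge W^*$, no vertex of $T^*$ is affected.

\paragraph{Algorithm outline}
The algorithm \emph{claims} groups and \emph{buys} paths that connect them. It keeps a number $y_v>0$ for each vertex, initially $1/d_v$, and the potential $\Phi=\sum_vd_vy_v$. Two further parameters $\lambda,\delta>0$ are set by the main procedure. The \emph{price} of an edge is
\[
p(uv)=\lambda w_{uv}+y_u+y_v,
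\]
and the price of a subgraph is the total price of its edges. To buy a simple path $P$, we pay its current price and multiply each $y_v$ by $1+\eta\deg_P(v)/d_v$. Two facts follow directly.
\begin{enumerate}[(P1)]
\item Paying a total of $\pi$ raises $\Phi$ by at most $\eta\pi$.
\item Suppose that $\Phi$ rises by $\Delta$ while $\lambda$ is fixed. Then the price of any subtree of $T^*$ rises by at most $\Delta$, since its degrees are at most $d_v$. The price of any simple path rises by at most $2\Delta$.
\end{enumerate}

Procedure \texttt{Grow} tries to connect $2^i$ new groups inside an induced subgraph $H$ of $G$, where $0\le i\le h$.

\begin{algorithm}[h]
\caption{\texttt{Grow}$(H,i)$}
\If{$i=0$}{
If some vertex $a$ of $H$ lies in an unclaimed group, claim one such group and \Return $a$. Otherwise \Return failure.\;
}
Give each edge $e$ of $H$ the length $\dfrac{p(e)}{48h2^i\delta}+\dfrac1{4D}$, and compute clusters by Lemma~\ref{lem:cover}.\label{line:len}\;
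\ForEach{cluster $K$}{
Call \texttt{Grow}$(H[K],i-1)$ twice in succession.\;
\If{both calls succeed, returning $a$ and $a'$}{
Buy a shortest path from $a$ to $a'$ in $H[K]$, for the lengths of line~\ref{line:len}.\;
\Return $a$.\;
}
Undo all claims, purchases and price changes of the two calls.\;
}
\Return failure.\;
\end{algorithm}

\subsubsection*{Analysis}

\begin{claim}\label{cl:time}
Procedure \texttt{Grow} runs in polynomial time.
\end{claim}
\begin{proof}
By Lemma~\ref{lem:cover}(iii), the sum of $|V(H)|^2$ over all calls at recursion depth $j\le h$ is at most $(2n^{1/h})^jn^2\le2kn^3$. So there are polynomially many calls. At any moment, each $y_v$ is a product of polynomially many rationals of polynomial size.
\end{proof}

\begin{claim}\label{cl:out}
Suppose that \texttt{Grow}$(H,i)$ succeeds and returns $a$. Then:
\begin{enumerate}[(a)]
\item It claims exactly $2^i$ groups, and $a$ lies in one of them.
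\item The paths it buys form, together with $a$, a connected graph that meets all these groups. Every vertex of this graph is within $8\rho Di$ edges of $a$ in it.
\item It pays at most $98\rho h\,i\,2^i\delta\le2^i\delta/\eta$. Hence it raises $\Phi$ by at most $2^i\delta$.
\end{enumerate}
\end{claim}
\begin{proof}
We use induction on $i$. The case $i=0$ and part (a) are clear. Let $i\ge1$, and let $P$ be the path bought from $a$ to $a'$. By Lemma~\ref{lem:cover}(i), its length is at most $2\rho$. So $P$ has at most $8\rho D$ edges, which gives (b).

For the same reason, the price of $P$ at line~\ref{line:len} was at most $96\rho h2^i\delta$. The two recursive calls raise $\Phi$ by at most $2^i\delta$ in total. By (P2), we pay at most $(96\rho h+2)2^i\delta\le98\rho h2^i\delta$ for $P$. The recursive calls pay at most $98\rho h(i-1)2^i\delta$ together. Adding these bounds and applying (P1) gives (c).
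\end{proof}

We next show that the procedure succeeds whenever $H$ contains a large and cheap piece of the optimum. Put $\delta_i=(1+2/h)^{h-i}\delta$, so that $\delta\le\delta_i\le8\delta$.

\begin{definition}
A \emph{witness} is a pair $(F,M)$, where $F$ is a subtree of $T^*$ and $M$ is a set of unclaimed groups that meet $F$. It is \emph{$i$-good} if $|M|\ge h2^i$ and $p(F)\le\delta_i|M|$.
\end{definition}

\begin{claim}\label{cl:succ}
If there is an $i$-good witness $(F,M)$ with $F\subseteq H$, then \texttt{Grow}$(H,i)$ succeeds.
\end{claim}
\begin{proof}
For $i=0$ this holds because $M$ is nonempty. Let $i\ge1$. For each group in $M$, place a mark on one of its vertices in $F$. As long as $|M|>3h2^i$, apply Lemma~\ref{lem:split} and keep the part with the smaller price per mark. This part is again $i$-good. So we may assume that $|M|\le3h2^i$, and then $p(F)\le24h2^i\delta$.

Every path in $F$ has at most $2D$ edges, so its length in line~\ref{line:len} is at most $\frac12+\frac12=1$. By Lemma~\ref{lem:cover}(ii), $F$ lies in some cluster $K$. Unless an earlier cluster succeeds, $K$ is tried with the original prices and claims. The witness is also $(i-1)$-good, so the first call succeeds by induction.

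That call claims $2^{i-1}\le|M|/(2h)$ groups. By Claim~\ref{cl:out} and (P2), it raises $p(F)$ by at most $2^{i-1}\delta\le\delta_i|M|/(2h)$. Let $M'$ consist of the groups of $M$ that are still unclaimed. Then $|M'|\ge(1-\frac1{2h})|M|\ge h2^{i-1}$, and at the new prices
\[
\frac{p(F)}{|M'|}\le\delta_i\cdot\frac{2h+1}{2h-1}\le\delta_i\Bigl(1+\frac2h\Bigr)=\delta_{i-1}.
\]
So $(F,M')$ is $(i-1)$-good, and the second call succeeds as well.
\end{proof}

\subsubsection*{The main procedure}

Procedure \texttt{Group} works in phases. Each phase claims a constant fraction of the groups that are still needed. The guess $W$ is rejected if any step fails.

\begin{algorithm}[h]
\caption{\texttt{Group}}
Set $k'\gets k$, and $y_v\gets1/d_v$ for all $v$.\;
\While{$k'\ge2h$}{
Set $\Phi_0\gets\Phi$, $\lambda\gets\Phi_0/W$ and $\delta\gets4\Phi_0/k'$.\;
Let $i$ be the largest integer with $h2^i\le k'/2$.\;
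Call \texttt{Grow}$(G,i)$ repeatedly until at least $k'/4$ groups have been claimed in this phase. Record a root path to each returned vertex.\;
Decrease $k'$ by the number of groups claimed in this phase.\;
}
Claim $k'$ more nonempty groups, and record a root path to each.\label{line:last}\;
\Return a breadth-first tree from $r$ in the union of the bought and recorded paths.\;
\end{algorithm}

\begin{claim}\label{cl:complete}
If $W\ge W^*$, then no step of Procedure \texttt{Group} fails.
\end{claim}
\begin{proof}
Before each call to \texttt{Grow}, fewer than $k'/4$ groups have been claimed in the current phase. So the set $M$ of unclaimed groups that meet $T^*$ has size at least $3k'/4\ge h2^i$. By Claim~\ref{cl:out}, $\Phi\le\Phi_0+\delta k'/4=2\Phi_0$. Therefore
\[
p(T^*)\le\lambda W+\Phi\le3\Phi_0=\delta\cdot\frac{3k'}4\le\delta_i|M|.
\]
Thus $(T^*,M)$ is $i$-good, and the call succeeds by Claim~\ref{cl:succ}. Line~\ref{line:last} succeeds because $T^*$ meets at least $k'$ unclaimed groups at that point.
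\end{proof}

\begin{claim}\label{cl:bounds}
If no step fails, the returned tree meets at least $k$ groups. It has weight $O(\rho h^3)W$, degree $O(\rho h^2\log(nk))d_v$ at each vertex $v$, and height $O(\rho h)D$.
\end{claim}
\begin{proof}
There are $O(h)$ phases, since each reduces $k'$ by at least a quarter. A phase makes at most $h$ calls, since $k'<4h2^i$. So $O(h^2)$ root paths are recorded, including those of line~\ref{line:last}. They contribute $O(h^2)W$ to the weight and $O(h^2)$ to each degree. By Claim~\ref{cl:out}(b), the union of all paths is connected and meets the $k$ claimed groups. Every vertex in it is within $D+8\rho hD$ edges of $r$.

A phase claims at most $k'/4+2^i\le k'/2$ groups. By Claim~\ref{cl:out}(c), it pays at most $\delta k'/(2\eta)=2\Phi_0/\eta$. The price of a path is at least $\lambda$ times its weight. So the paths bought in the phase have total weight at most $2W/\eta$. Summing over the phases gives $O(hW/\eta)=O(\rho h^3)W$.

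By (P1), a phase at most triples $\Phi$. Initially $\Phi=n$, so at the end $\ln\Phi=O(\log(nk))$. Let $b_v$ be the sum of $\deg_P(v)$ over all bought paths $P$. Since $1+x\ge e^{x/2}$ for $0\le x\le1$, we have
\[
\exp\Bigl(\frac{\eta b_v}{2d_v}\Bigr)\le d_vy_v\le\Phi .
\]
Hence $b_v\le2d_v\ln\Phi/\eta=O(\rho h^2\log(nk))d_v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gst}]
First run Procedure \texttt{Group} with $W=1$ on the subgraph of zero-weight edges. If it succeeds, its output has weight zero and we return it. Otherwise $W^*\ge1$ by Claim~\ref{cl:complete}. In that case we run it on $G$ with $W=1,2,4,\dots$ and return the first tree found. By Claim~\ref{cl:complete}, this happens for some $W\le2W^*$. Claim~\ref{cl:bounds} gives the three guarantees, and Claim~\ref{cl:time} gives the running time.
\end{proof}

\end{document}
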